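\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mf}{\mathcal{M}}
\newcommand{\Disc}{\mathcal{D}}
\newcommand{\gBall}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vph}{\varphi}
\DeclareMathOperator{\Vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{{\sc When does a Ricci flow on a surface\\ have unbounded curvature?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
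We show that on any noncompact Riemann surface, a subset of $[0,\infty)$ is the set of times at which some complete Ricci flow has unbounded curvature if and only if it is closed. This comes from a formula that gives the supremum of the curvature, up to a universal factor, in terms of the initial area measure.
\end{abstract}

\section{Introduction}

Let $\Mf$ be a connected, noncompact Riemann surface. A smooth family of conformal metrics $g(t)$ on $\Mf$ is a Ricci flow if
\begin{equation}\label{eq:rf}
\frac{\partial}{\partial t}g(t)=-2K[g(t)]\,g(t),
\end{equation}
where $K$ is the Gaussian curvature. The classical theory of Hamilton \cite{Ham82} and Shi \cite{Shi89} deals with complete flows of bounded curvature. Completeness alone gives one half of such a bound.

\begin{thm}[B.-L. Chen \cite{Che09}]\label{thm:chen}
Every complete Ricci flow $(g(t))_{t\in(0,T)}$ on a surface satisfies $K[g(t)]\ge-\frac1{2t}$.
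\end{thm}

The other half can fail. Giesen and Topping \cite{GT13} constructed on every $\Mf$ a complete flow whose curvature is unbounded at all times $t\in[0,\infty)$. In \cite{GT16} they found flows on the disc and on the plane whose curvature is bounded for $t<1$ and for $t\ge4$, but unbounded on some interval in between. They also found flows whose curvature is bounded for $t<1$ and unbounded for $t\ge3$. They suggested there that, with much more work, one should be able to prescribe the times of unbounded curvature rather generally, for example as a union of closed intervals. This leads to the following question.
\begin{quote}
\emph{At which sets of times can a complete Ricci flow on $\Mf$ have unbounded curvature, and how can this set be read off from the initial metric?}
\end{quote}
One restriction is known: by Shi's theorem and uniqueness (Theorem \ref{thm:exist}), a curvature bound persists for a short time into the future. We prove that it also extends a short time into the past, and that there is no other restriction.

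\begin{thm}[Main theorem]\label{thm:main}
Let $\Mf$ be a noncompact Riemann surface and let $S\subset[0,\infty)$. There exists a complete Ricci flow $(g(t))_{t\in[0,\infty)}$ on $\Mf$ with
\[
\Bigl\{t\in[0,\infty):\sup_\Mf\bigl|K[g(t)]\bigr|=\infty\Bigr\}=S
\]
if and only if $S$ is closed.
\end{thm}

The theorem of \cite{GT13} is the case $S=[0,\infty)$. A single time or a Cantor set can also occur, while the interval $[1,2)$ cannot.

\begin{rmk}
Products with $\R^{n-2}$ realise every closed set in every dimension $n\ge2$. In higher dimensions, Cabezas-Rivas and Wilking \cite{CW15} had constructed flows of nonnegative curvature with $S=[0,\infty)$ and with $S=[1,\infty)$.
\end{rmk}

We deduce Theorem \ref{thm:main} from a quantitative answer to the second half of the question. Write $\Disc_r=\{z\in\C:|z|<r\}$.

\begin{defn}\label{defn:bubble}
Let $\mu$ be a Radon measure on $\Mf$, let $t>0$ and let $\ep\in(0,1)$. An \emph{$\ep$-bubble at level $t$} is an injective holomorphic map $\vph:\Disc_{\ee^{1/\ep}}\to\Mf$ such that
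\[
4\pi t\,\ee^{-\ep}\le\mu\bigl(\vph(\Disc_1)\bigr)\le\mu\bigl(\vph(\Disc_{\ee^{1/\ep}})\bigr)\le4\pi t\,\ee^{\ep}.
\]
We write $\delta_\mu(t)$ for the infimum of the $\ep$ for which such a map exists, and set $\delta_\mu(t)=1$ if there is none.
\end{defn}

Thus a bubble is a disc of mass close to $4\pi t$, surrounded by a conformally long annulus of little mass. An $\ep$-bubble at level $s$ restricts to an $\ep'$-bubble at level $t$ if $\ep':=\ep+|\log(t/s)|<1$. Hence
\begin{equation}\label{eq:lip}
|\delta_\mu(t)-\delta_\mu(s)|\le|\log(t/s)|\qquad\text{for all }s,t>0.
\end{equation}
We say that a flow has \emph{initial measure} $\mu$ if its area measures converge to $\mu$ as $t\downarrow0$, when tested against continuous functions of compact support. This covers all flows that are smooth up to $t=0$, as well as the flows from rough data of Topping and Yin \cite{TY24}.

\begin{thm}\label{thm:formula}
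There is a universal constant $C$ such that every complete Ricci flow $(g(t))_{t\in(0,T)}$ on a noncompact Riemann surface $\Mf$, with initial measure $\mu$, satisfies
\[
\frac{1}{C\,\delta_\mu(t)^2}\le1+t\sup_\Mf\bigl|K[g(t)]\bigr|\le\frac{C}{\delta_\mu(t)^2}\qquad\text{for all }t\in(0,T).
\]
In particular, $g(t)$ has unbounded curvature if and only if $\delta_\mu(t)=0$.
\end{thm}

Up to a universal factor, \eqref{eq:lip} is the only constraint on how the supremum of the curvature depends on time.

\begin{thm}\label{thm:profile}
There is a universal constant $C$ with the following property. Let $\Mf$ be a noncompact Riemann surface, and let $f:(0,\infty)\to[0,1]$ satisfy $|f(t)-f(s)|\le|\log(t/s)|$ for all $s,t>0$. Then there is a complete Ricci flow $(g(t))_{t\in[0,\infty)}$ on $\Mf$ with
\[
\frac{1}{Cf(t)^2}\le1+t\sup_\Mf\bigl|K[g(t)]\bigr|\le\frac{C}{f(t)^2}\qquad\text{for all }t>0.
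\]
\end{thm}

\begin{rmk}
If the curvature is unbounded at a time $t_0>0$, then \eqref{eq:lip} and Theorem \ref{thm:formula} give
\[
\sup_\Mf K[g(t)]\ge\frac{c\,t_0}{(t-t_0)^2}
\]
for $t$ near $t_0$, \emph{on both sides}, with $c>0$ universal. Theorem \ref{thm:profile} shows that this rate is optimal. We do not determine the best constants. Inverse square rates were known in two particular situations: extinction on the plane, by Daskalopoulos and Hamilton \cite{DH04}, and the contracting cusp, by Topping and Yin \cite{TY20}.
\end{rmk}

The principle behind Theorem \ref{thm:formula} is that concentrated area drains away at the rate $4\pi$. This is familiar for point masses \cite[\S8.2]{Vaz06}, and it underlies the sharp $L^1$--$L^\infty$ estimate for the conformal factor in \cite{TY17}. At time $t$, all that remains of a bubble at level $t$ is a thin cap, whose tip must be highly curved. We will show conversely that large curvature occurs only on such caps, and that every such cap can be traced back to a bubble. To prescribe the curvature it then suffices to distribute area suitably and to apply the following theorem.

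\begin{thm}[{Giesen--Topping \cite[Theorem 1.3]{GT11}, Topping \cite[Theorem 1.1]{Top15}}]\label{thm:exist}
Let $g_0$ be a smooth conformal metric on a noncompact Riemann surface $\Mf$. Set $T=\frac1{4\pi}\Vol_{g_0}\Mf$ if $\Mf\cong\C$, and $T=\infty$ otherwise. Then there is a smooth Ricci flow $(g(t))_{t\in[0,T)}$ with $g(0)=g_0$ that is complete for all $t>0$. Any other such flow, defined on an interval $[0,\tilde T)$, has $\tilde T\le T$ and agrees with $g(t)$.
\end{thm}

After fixing conventions in \S\ref{ssec:conf}, we study caps on a fixed surface in \S\ref{ssec:caps}. In \S\ref{ssec:smooth} we bound the curvature of a flow by the square of its average over a ball, and in \S\ref{ssec:bubbles} we follow the area of conformal discs in time and prove Theorem \ref{thm:formula}. Section \ref{sec:construct} contains the proofs of Theorems \ref{thm:profile} and \ref{thm:main}. There we also show that an initial metric of finite area never leads to unbounded curvature at a positive time. Two classical results are recalled in the appendix.

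\section{Ricci flows of surfaces, caps and bubbles}

Throughout, $C$ and $c$ denote positive universal constants that may change from line to line. Integrals over subsets of a surface are taken with respect to its area measure.

\subsection{Evolution of the conformal factor}\label{ssec:conf}

In a local complex coordinate we write $g(t)=\ee^{2u}|\dd z|^2$. With $\Delta$ the Laplacian of $g(t)$, equation \eqref{eq:rf} becomes
\begin{equation}\label{eq:u}
\partial_tu=\Delta u=-K.
\end{equation}
Set $\Box=\partial_t-\Delta$. We will use the standard identities
\begin{equation}\label{eq:bochner}
\Box K=2K^2,\qquad\Box|\nabla F|^2=-2|\nabla^2F|^2+2\langle\nabla F,\nabla\Box F\rangle,
\end{equation}
where $F$ is any smooth function, and the inequality $2|\nabla^2F|^2\ge(\Delta F)^2$. For a complete flow on $(0,T)$, Theorem \ref{thm:chen} implies
\begin{equation}\label{eq:mono}
g(s)\ge\frac st\,g(t)\qquad\text{for }0<s\le t<T.
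\end{equation}
On a complete surface with $K\ge-1$, concentric balls with radii in $[\frac12,4]$ have areas that agree up to a universal factor, by the Bishop--Gromov inequality. We use this without further comment.

\subsection{Caps}\label{ssec:caps}

We begin with two inequalities for discs. They follow from the classical method of parallel curves of Bol \cite{Bol41} and Fiala \cite{Fia41}.

\begin{lemma}\label{lem:disc}
Let $(\Mf,g)$ be complete and noncompact, with $K\ge-\kappa^2$ for some $\kappa>0$. Let $\Omega\subset\Mf$ be a smoothly embedded closed disc of area $A$ and boundary length $L$, and set $\Theta=2\pi-\int_\Omega K$. Then
\begin{equation}\label{eq:theta}
-\kappa L\le\Theta\le\kappa L+\frac{L^2}{2A}.
\end{equation}
If moreover $L^2<2\pi A$, then
\begin{equation}\label{eq:tip}
\sup_\Omega K\ge\frac{4\pi^2}{(L+\kappa A)^2}.
\end{equation}
\end{lemma}

\begin{proof}
After lifting $\Omega$ to the universal cover, we may assume that $\Mf$ is diffeomorphic to the plane. By Gauss--Bonnet, $\Theta$ is the total geodesic curvature of $\partial\Omega$. We apply Theorem \ref{thm:fiala} to the collars $N_r$ on either side of $\partial\Omega$, writing $a(r)=\Vol N_r$ and $\ell=a'$. These collars are connected and have at least two boundary components, so $\chi(N_r)\le0$.

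On the outer side we obtain $a''\le\Theta+\kappa^2a$ on all of $(0,\infty)$, because $\Mf$ is complete and noncompact. Since $a(0)=0$ and $a'(0)=L$,
\[
0\le a(r)\le\frac L\kappa\sinh\kappa r+\frac{\Theta}{\kappa^2}(\cosh\kappa r-1).
\]
Letting $r\to\infty$ gives $\Theta\ge-\kappa L$.

On the inner side, $a$ increases continuously from $0$ to $A$ over an interval $(0,R)$, and $\ell'\le q:=-\Theta-\int_{N_r}K$. As $\ell\ge0$, this gives $(\ell^2)'\le2qa'$ in the sense of distributions. With $\Lambda=\sup_\Omega K$ we have
\[
q\le-\Theta+\kappa^2a\qquad\text{and}\qquad q=-2\pi+\int_{\Omega\setminus N_r}K\le-2\pi+\Lambda(A-a).
\]
Integrating over $(0,r)$ with the first bound, and over $(r,R)$ with the second, we find for almost every $r$ that
\[
4\pi(A-a)-\Lambda(A-a)^2\le\ell^2\le L^2-2\Theta a+\kappa^2a^2 .
\]
By continuity, and because $\Theta\ge-\kappa L$, it follows that for every $a\in[0,A]$
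\begin{equation}\label{eq:profile}
\max\bigl\{0,\,4\pi(A-a)-\Lambda(A-a)^2\bigr\}\le L^2-2\Theta a+\kappa^2a^2\le(L+\kappa A)^2.
\end{equation}
The choice $a=\min\{A,L/\kappa\}$ gives $\Theta\le\frac{L^2}{2a}+\frac{\kappa^2a}2\le\frac{L^2}{2A}+\kappa L$. If $L^2<2\pi A$, the choice $a=0$ shows that $\Lambda A>2\pi$. We may then take $a=A-2\pi/\Lambda$, which gives \eqref{eq:tip}.
\end{proof}

Let $\vph:\Disc_{\ee^\sigma}\to\Mf$ be injective and holomorphic. For $\rho<\sigma$, write $A(\rho)$ and $L(\rho)$ for the area and the boundary length of $\vph(\Disc_{\ee^\rho})$. In the coordinates $z=\ee^{\rho+\mathrm i\theta}$ we have $\vph^*g=U(\dd\rho^2+\dd\theta^2)$ for a positive function $U$, and so
\begin{equation}\label{eq:cs}
L(\rho)^2=\Bigl(\int_0^{2\pi}\sqrt U\,\dd\theta\Bigr)^2\le2\pi\int_0^{2\pi}U\,\dd\theta=2\pi A'(\rho).
\end{equation}

\begin{defn}
For $\beta\ge1$ and $\sigma>0$, a \emph{$(\beta,\sigma)$-cap} in $(\Mf,g)$ is an injective holomorphic map $\vph:\Disc_{\ee^\sigma}\to\Mf$ with
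\[
\frac1{\beta\sigma}\le\Vol_g\vph(\Disc_1)\le\Vol_g\vph(\Disc_{\ee^\sigma})\le\frac\beta\sigma .
\]
\end{defn}

The model is a cigar of width about $1/\sigma$, truncated at unit distance from its tip. Every long cap is at least as curved as this model, up to a factor depending on $\beta$.

\begin{cor}\label{cor:cap}
If $(\Mf,g)$ is complete and noncompact with $K\ge-1$, and contains a $(\beta,\sigma)$-cap with $\sigma>\beta^2$, then $\sup_\Mf K\ge\sigma^2/\beta^2$.
\end{cor}

\begin{proof}
By \eqref{eq:cs} there is $\rho\in(0,\sigma)$ with
\[
L(\rho)^2\le\frac{2\pi\beta}{\sigma^2}<\frac{2\pi}{\beta\sigma}\le2\pi A(\rho).
\]
Since $L(\rho)+A(\rho)\le4\beta/\sigma$, the claim follows from \eqref{eq:tip}.
\end{proof}

In the other direction, a cap is present wherever the curvature is large on average. If $(\Mf,g)$ is complete with $K\ge-\frac12$, we define
\begin{equation}\label{eq:m}
m(x):=1+\frac1{\Vol_g\gBall_g(x;2)}\int_{\gBall_g(x;2)}(2K+1)\ \ge1.
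\end{equation}

\begin{lemma}\label{lem:findcap}
There are universal constants $m_0$ and $\beta$ with the following property. If $(\Mf,g)$ is complete and noncompact with $K\ge-\frac12$, and $m(x)\ge m_0$ for some $x\in\Mf$, then $(\Mf,g)$ contains a $(\beta,\sigma)$-cap with $\sigma\ge c\,m(x)$.
\end{lemma}

\begin{proof}
Write $B_r=\gBall_g(x;r)$ and $v=\Vol B_1$. For $r\in(3,4)$ we have
\[
\int_{B_r}K=\frac12\int_{B_r}(2K+1)-\frac12\Vol B_r\ge\frac12m(x)v-Cv.
\]
Let $\chi_*\le1$ be the largest value of $\chi(\overline{B_r})$ among the $r\in(3,4)$ that are regular in the sense of Theorem \ref{thm:fiala}. We test \eqref{eq:fiala} with a fixed nonnegative $\zeta\in C_c^\infty((3,4))$ of integral one. Since $\bigl|\int\zeta'\ell\,\dd r\bigr|\le C\Vol B_4\le Cv$, we obtain
\[
\bigl(\tfrac12m(x)-C\bigr)v\le2\pi\chi_*.
\]
If $m_0$ is large, this forces $\chi_*=1$ and $v\le8\pi/m(x)$.

Hence $\overline{B_r}$ is a closed topological disc for some $r\in(3,4)$. Its interior lifts to a relatively compact domain in the universal cover $\C$ or $\Disc_1$. It is therefore the image of an injective holomorphic map $\psi:\Disc_1\to\Mf$ with $\psi(0)=x$. Let $\alpha\in(0,1)$ be the maximum of $|\psi^{-1}|$ on $\overline{B_1}$. The function $\min\{1,(2-\dist(x,\cdot))_+\}$ equals $1$ on $\overline{B_1}$, is supported in $\overline{B_2}$, and has Dirichlet energy at most $Cv$. The energy is conformally invariant, so Theorem \ref{thm:groetzsch} gives $\log(4/\alpha)\ge2c_1/v$ for a universal $c_1>0$.

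If $m_0$ is large then $v$ is small, and so $\log(1/\alpha)\ge\sigma:=c_1/v\ge c\,m(x)$. The map $\vph(z)=\psi(\alpha z)$ is thus defined on $\Disc_{\ee^\sigma}$, and
\[
B_1\subset\vph(\Disc_1)\subset\vph(\Disc_{\ee^\sigma})\subset B_4 .
\]
All these sets have area between $v=c_1/\sigma$ and $Cv$, so $\vph$ is the required cap.
\end{proof}

\subsection{Curvature and its average}\label{ssec:smooth}

On a fixed surface the curvature at $x$ is not controlled by $m(x)$, but along a Ricci flow it is. To prove this we regard the conformal factor as a positive solution of the heat equation and estimate the gradient of its logarithm, an idea taken from Topping and Yin \cite{TY20}. We combine it with a variant of a quantity of Hamilton \cite{Ham88}, the sum of the curvature and the squared gradient of a potential. Our cut-off functions are built from the metric at the \emph{final} time. By \eqref{eq:mono}, this avoids any need for an upper curvature bound.

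In this subsection $(g(t))_{t\in(0,T)}$ is a complete Ricci flow on a noncompact Riemann surface $\Mf$, with $T>1$. We fix $x\in\Mf$ and write $B_r=\gBall_{g(1)}(x;r)$.

\begin{lemma}\label{lem:bernstein}
Suppose that $w\ge1$ is smooth on $B_1\times[\frac12,1]$ and satisfies $\partial_tw=\Delta w=-2K$. Then
\[
|\nabla\log w|\le C\quad\text{and}\quad K\le Cw^2\qquad\text{on }B_{1/2}\times[\tfrac34,1].
\]
\end{lemma}

\begin{proof}
We use the following local maximum principle twice. Let $(r,s)$ be $(1,\frac12)$ or $(\frac34,\frac58)$, let $Z_0>0$, and suppose that $Z$ is smooth on $B_r\times[s,1]$ with
\begin{equation}\label{eq:Z}
\Box Z\le-\tfrac14Z^2+4\sqrt Z\,|\nabla Z|\qquad\text{wherever }Z\ge Z_0.
\end{equation}
We claim that $Z\le C(1+Z_0)$ on $B_{r-1/4}\times[s+\frac18,1]$.

To see this, fix a smooth nonincreasing function $\xi$ that equals $1$ on $[0,r-\frac14]$ and vanishes on $[r-\frac18,\infty)$. Set $\eta=(t-s)\,\xi(\dist_{g(1)}(x,\cdot))^2$. By \eqref{eq:mono}, the ratio $g(1)/g(t)$ is a positive function that is at most $2$. Both $\Delta$ and $|\nabla\cdot|^2$ at time $t$ are obtained from their counterparts at time $1$ by multiplication with this ratio. Laplacian comparison for $g(1)$ therefore gives
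\[
|\nabla\eta|^2\le C\eta,\qquad\Box\eta\le C,
\]
in the barrier sense. Suppose that $\eta Z$ has a positive maximum. By Calabi's trick we may treat $\eta$ as smooth at the maximum point. If $Z<Z_0$ there, then the maximum is at most $Z_0$. Otherwise, using $\nabla Z=-Z\nabla\eta/\eta$, we have at that point
\[
0\le\Box(\eta Z)\le-\tfrac14\eta Z^2+CZ\sqrt{\eta Z}+CZ,
\]
and so $\eta Z\le C$. This proves the claim.

First let $F=\log w$ and $P=|\nabla F|^2$. Then $\Box F=P$ and $\Delta F=-2K/w-P$, so by \eqref{eq:bochner}
\[
\Box P\le-\Bigl(P+\frac{2K}w\Bigr)^2+2\sqrt P\,|\nabla P|.
\]
Since $K\ge-1$ and $w\ge1$, we have $P+2K/w\ge P/2$ wherever $P\ge4$. Thus $P$ satisfies \eqref{eq:Z} with $Z_0=4$, and $P\le C_1$ on $B_{3/4}\times[\frac58,1]$ for a universal $C_1$.

Next let $W=K+|\nabla w|^2$. By \eqref{eq:bochner}, $\Box W\le2K^2-(\Delta w)^2=-2K^2$. Set $Z=W/w^2=K/w^2+P$. Using $\Box w^{-2}=-6Pw^{-2}$ and $\nabla W=w^2(\nabla Z+2Z\nabla F)$, we compute
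\begin{align*}
\Box Z&=w^{-2}\,\Box W+2PZ+4\langle\nabla F,\nabla Z\rangle\\
&\le-2w^2(Z-P)^2+2PZ+4\sqrt P\,|\nabla Z|.
\end{align*}
At points of $B_{3/4}\times[\frac58,1]$ where $Z\ge8C_1$ we have $P\le Z/8$. Hence $Z$ satisfies \eqref{eq:Z} with $Z_0=8C_1$, and $K/w^2\le Z\le C$ on $B_{1/2}\times[\frac34,1]$.
\end{proof}

We are free to add a harmonic function to $w$. A good choice gives the estimate we need.

\begin{prop}\label{prop:smooth}
Let $m(x)$ be defined by \eqref{eq:m} with respect to $g(1)$. Then
\[
K[g(t)](x)\le C\,m(x)^2\qquad\text{for all }t\in\Bigl[1-\frac c{m(x)},\,1\Bigr].
\]
\end{prop}

\begin{proof}
We work first with the metric $g(1)$. Choose a smooth domain $\Omega$ with $B_1\Subset\Omega\Subset B_2$, and solve
\[
-\Delta\tau=1,\qquad-\Delta w_0=2K+1\quad\text{in }\Omega,\qquad\tau=w_0=0\quad\text{on }\partial\Omega.
\]
Both functions are nonnegative. As $\Mf$ is complete and noncompact, there is a point $p$ at distance $4$ from $x$. On $\Omega$ the function $d=\dist(p,\cdot)$ takes values in $[2,6]$ and satisfies $\Delta d\le2$ weakly, so $\Delta\ee^{-3d}\ge3\ee^{-18}$. Thus $\tau+\frac13\ee^{18-3d}$ is subharmonic, which gives $\tau\le\ee^{12}$. By Green's formula,
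\begin{equation}\label{eq:w0}
\int_\Omega w_0=\int_\Omega\tau\,(2K+1)\le C\,m(x)\Vol_{g(1)}B_{1/2}.
\end{equation}

Now define on $\Omega\times[\frac12,1]$
\[
w:=w_0-\tau+\ee^{12}+2+\log\frac{g(t)}{g(1)}.
\]
By \eqref{eq:mono} we have $w\ge2-\log2\ge1$. At time $1$ we have $\Delta w=-2K$. Therefore, in a local coordinate, $w-2u$ is a harmonic function that does not depend on time. By \eqref{eq:u}, $w$ satisfies the hypotheses of Lemma \ref{lem:bernstein}.

The gradient estimate of that lemma gives $w(x,1)\le Cw(y,1)$ for all $y\in B_{1/2}$. Averaging over $y$ and using \eqref{eq:w0}, we get $w(x,1)\le C_2m(x)$ with $C_2$ universal. The curvature estimate gives $\partial_t(1/w)=2K/w^2\le C$ at $x$ for $t\in[\frac34,1]$. Hence
\[
\frac1{w(x,t)}\ge\frac1{C_2m(x)}-C(1-t)\ge\frac1{2C_2m(x)}\qquad\text{if }0\le1-t\le\frac c{m(x)},
\]
for a small $c\le\frac14$. The claim now follows from $K\le Cw^2$.
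\end{proof}

\subsection{Ricci flows containing bubbles}\label{ssec:bubbles}

The next lemma says that a conformal disc loses area at the rate $4\pi$, up to a relative error $1/\lambda$, provided that we allow its logarithmic radius to change by about $\lambda$. We will use it to turn bubbles into caps and caps into bubbles.

\begin{lemma}\label{lem:area}
Let $(g(t))_{t\in(0,T)}$ be a complete Ricci flow on a noncompact Riemann surface $\Mf$ with initial measure $\mu$, and let $\vph:\Disc_{\ee^\sigma}\to\Mf$ be injective and holomorphic. Set
\[
A(\rho,t)=\Vol_{g(t)}\vph(\Disc_{\ee^\rho}),\qquad A(\rho,0)=\mu\bigl(\vph(\Disc_{\ee^\rho})\bigr).
\]
Let $t\in(0,T)$, $\lambda\ge2$ and $\rho_1<\rho_2<\sigma$.
\begin{enumerate}
\item[(a)] If $\rho_2\ge\rho_1+\lambda$, then
\[
A(\rho_2,t)\ge A(\rho_1,0)-4\pi t\bigl(1+\tfrac1\lambda\bigr).
\]
\item[(b)] If $\rho_2>\rho_1+\lambda+\log\bigl(1+2\pi t/A(\rho_1,t)\bigr)$, then
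\[
A(\rho_2,0)\ge A(\rho_1,t)+4\pi t\bigl(1-\tfrac1\lambda\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At each time $s\in(0,t]$ we have $\partial_sA=-2\int K=-4\pi+2\Theta$, in the notation of Lemma \ref{lem:disc}. By \eqref{eq:theta} with $\kappa^2=\frac1{2s}$, and by \eqref{eq:cs},
\begin{equation}\label{eq:hj}
-2\sqrt{\frac{\pi\,\partial_\rho A}s}\le\partial_sA+4\pi\le2\sqrt{\frac{\pi\,\partial_\rho A}s}+\frac{2\pi\,\partial_\rho A}A .
\end{equation}
Let $b(s)=\lambda/(2\sqrt{st})$, so that $\int_0^tb=\lambda$. Young's inequality gives
\begin{equation}\label{eq:young}
2\sqrt{\frac{\pi\,\partial_\rho A}s}\le b(s)\,\partial_\rho A+\frac{2\pi}\lambda\sqrt{\frac ts}\,,
\end{equation}
and the integral of the last term over $(s,t)$ is $\frac{4\pi}\lambda\sqrt t(\sqrt t-\sqrt s)\le\frac{4\pi}\lambda(t-s)$.

(a) Let $\rho(s)=\rho_1+\lambda\sqrt{s/t}$, so that $\rho'=b$. By \eqref{eq:hj} and \eqref{eq:young},
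\[
\frac{\dd}{\dd s}A(\rho(s),s)\ge-4\pi-\frac{2\pi}\lambda\sqrt{\frac ts}\,.
\]
Since $A$ increases with $\rho$, integration gives $A(\rho_2,t)\ge A(\rho_1,s)-4\pi t(1+\frac1\lambda)$ for all $s\in(0,t)$. The set $\vph(\Disc_{\ee^{\rho_1}})$ is open, so $\liminf_{s\downarrow0}A(\rho_1,s)\ge A(\rho_1,0)$, and (a) follows.

(b) We solve
\[
\rho'(s)=-b(s)-\frac{2\pi}{A(\rho(s),s)},\qquad\rho(t)=\rho_1,
\]
backwards in time, for as long as $s>0$ and $\rho(s)<\rho_2$. By \eqref{eq:hj} and \eqref{eq:young}, the function $y(s)=A(\rho(s),s)$ satisfies $y'\le-4\pi+\frac{2\pi}\lambda\sqrt{t/s}$. Therefore
\begin{equation}\label{eq:y}
y(s)\ge A(\rho_1,t)+4\pi(t-s)\bigl(1-\tfrac1\lambda\bigr)\ge A(\rho_1,t)+2\pi(t-s).
\end{equation}
Inserting this into the equation for $\rho$, we find
\[
\rho_1\le\rho(s)\le\rho_*:=\rho_1+\lambda+\log\Bigl(1+\frac{2\pi t}{A(\rho_1,t)}\Bigr)<\rho_2 .
\]
The solution therefore exists on all of $(0,t]$. The closure of $\vph(\Disc_{\ee^{\rho_*}})$ is a compact subset of $\vph(\Disc_{\ee^{\rho_2}})$, so $\limsup_{s\downarrow0}y(s)\le A(\rho_2,0)$. Together with \eqref{eq:y}, this proves (b).
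\end{proof}

\begin{proof}[Proof of \textbf{Theorem \ref{thm:formula}}]
The rescaled flow $s\mapsto t^{-1}g(ts)$ has initial measure $\mu/t$, and $\delta_{\mu/t}(1)=\delta_\mu(t)$. It therefore suffices to treat the time $t=1<T$. Define $m(x)$ with respect to $g(1)$, and set
\[
m=\sup_{x\in\Mf}m(x)\in[1,\infty],\qquad\Lambda=1+\sup_\Mf\bigl|K[g(1)]\bigr|,\qquad\delta=\delta_\mu(1).
\]
Proposition \ref{prop:smooth} and Theorem \ref{thm:chen} give $\Lambda\le Cm^2$. The theorem follows once we show that $\Lambda\ge cm^2$ and $c/m\le\delta\le C/m$.

\smallskip
\emph{Step 1: $\Lambda\ge c\,m(x)^2$ and $\delta\le C/m(x)$ for every $x\in\Mf$.}
Since $\Lambda\ge1\ge\delta$, we may assume that $m(x)$ exceeds a large universal constant. Lemma \ref{lem:findcap} provides a $(\beta,\sigma)$-cap $\vph$ in $(\Mf,g(1))$ with $\sigma\ge c\,m(x)$, so that $\sigma$ is large as well. The first inequality follows from Corollary \ref{cor:cap}.

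For the second we apply Lemma \ref{lem:area} with $t=1$ and $\lambda=\sigma/5$. As $\log(1+2\pi\beta\sigma)<\sigma/5$, part (b) applies with $\rho_1=0$ and $\rho_2=2\sigma/5$. We use part (a) with $\rho_1=3\sigma/5$ and $\rho_2=4\sigma/5$. The result is
\[
4\pi\Bigl(1-\frac5\sigma\Bigr)\le A\Bigl(\frac{2\sigma}5,0\Bigr)\le A\Bigl(\frac{3\sigma}5,0\Bigr)\le\frac\beta\sigma+4\pi\Bigl(1+\frac5\sigma\Bigr).
\]
Thus $z\mapsto\vph(\ee^{2\sigma/5}z)$ defines an $\ep$-bubble at level $1$ with $\ep=(10+\beta)/\sigma\le C/m(x)$.

\smallskip
\emph{Step 2: $\delta\ge c/m$.}
We may assume that $m<\infty$. Let $\vph$ be an $\ep$-bubble at level $1$. We must show that $\ep\ge c/m$, and since $m\ge1$ we may assume that $\ep$ is less than a small universal constant. We apply Lemma \ref{lem:area} with
\[
\sigma=\frac1\ep,\qquad\lambda=\frac\sigma5,\qquad t=1-7\ep\ge\frac12 .
\]
Part (a), with $\rho_1=0$ and $\rho_2=\sigma/5$, gives
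\[
A\Bigl(\frac\sigma5,t\Bigr)\ge4\pi(1-\ep)-4\pi(1-7\ep)(1+5\ep)\ge4\pi\ep .
\]
In particular $\log\bigl(1+2\pi t/A(2\sigma/5,t)\bigr)\le\log(1+\sigma/2)<\sigma/5$. So part (b) applies with $\rho_1=2\sigma/5$ and $\rho_2=4\sigma/5$, and gives
\[
A\Bigl(\frac{2\sigma}5,t\Bigr)\le4\pi(1+2\ep)-4\pi(1-7\ep)(1-5\ep)\le56\pi\ep .
\]
Hence $z\mapsto\vph(\ee^{\sigma/5}z)$ defines a $(36,\sigma/5)$-cap in $(\Mf,g(t))$, and Corollary \ref{cor:cap} yields $\sup_\Mf K[g(t)]\ge c\ep^{-2}$. On the other hand, Proposition \ref{prop:smooth} shows that either $7\ep>c/m$ or $\sup_\Mf K[g(t)]\le Cm^2$. In both cases $\ep\ge c/m$.
\end{proof}

\section{Ricci flows of prescribed unbounded curvature}\label{sec:construct}

By Theorem \ref{thm:formula}, it remains to find a metric whose area measure $\mu$ has $\delta_\mu$ comparable to a given function. We start from a metric of constant curvature and add widely separated bumps, each of which creates one intended bubble. The main point is to check that no other bubbles appear.

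By uniformisation, $\Mf$ carries a complete conformal metric $h$ of constant curvature $0$ or $-1$. Let $\nu$ be its area measure, and write $B(x,r)=\gBall_h(x;r)$. Let $\iota(x)\in(0,\infty]$ be the injectivity radius of $h$ at $x$, replaced by its minimum with $1$ in the hyperbolic case. As $h$ has nonpositive curvature, $\iota(y)\ge\iota(x)-\dist_h(x,y)$. For $r\le\iota(x)$ the ball $B(x,r)$ is isometric to a ball in the model plane, and its area $V(r)$ satisfies
\[
\pi r^2\le V(r)\le4r^2,\qquad V(r)\ge4V(r/2).
\]
Our first lemma replaces conformal discs by balls.

\begin{lemma}\label{lem:koebe}
Let $N\ge100$, let $\vph:\Disc_N\to\Mf$ be injective and holomorphic, and set $x=\vph(0)$. Then there is $s>0$ such that $\bar s:=Ns/10\le\iota(x)$ and
\[
\vph(\Disc_1)\subset B(x,s)\subset B(x,\bar s)\subset\vph(\Disc_N).
\]
\end{lemma}

\begin{proof}
Lift $\vph$ to a map $\tilde\vph$ into the Euclidean plane or the Poincar\'e disc, with $\tilde\vph(0)=0$, and let $r=|\tilde\vph'(0)|$. Koebe's growth and one-quarter theorems give $\tilde\vph(\Disc_1)\subset\Disc_{2r}$ and $\Disc_{Nr/4}\subset\tilde\vph(\Disc_N)$. The covering map is injective on the last set. In the flat case take $s=2r$. In the hyperbolic case the Schwarz lemma gives $Nr\le1$. The hyperbolic radius of $\Disc_{2r}$ is then at most $5r$, and that of $\Disc_{Nr/4}$ is at least $Nr/2$, so we can take $s=5r$.
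\end{proof}

\begin{proof}[Proof of \textbf{Theorem \ref{thm:profile}}]
Let $t_1,t_2,\dots$ enumerate the positive rationals, and set
\[
\ep_k=\max\{f(t_k),1/k\},\qquad\Sigma_k=t_1+\dots+t_k.
\]
Choose points $x_k\in\Mf$ inductively so that $\dist_h(x_j,x_k)\ge k+10\sqrt{\Sigma_k}$ for all $j<k$. Define
\[
R_k=\min\{\iota(x_k),\sqrt{t_k}\},\qquad r_k=R_k\ee^{-1/\ep_k}.
\]
For $j<k$ the balls $B(x_j,R_j)$ and $B(x_k,R_k)$ are at least $k+8\sqrt{\Sigma_k}$ apart. In particular these balls form a disjoint, locally finite family. Choose nonnegative functions $\zeta_k\in C_c^\infty((r_k/2,r_k))$ of integral one, and set
\[
b_k=4\pi t_k\int\frac{\mathbf 1_{B(x_k,r)}}{V(r)}\,\zeta_k(r)\,\dd r,\qquad g_0=\Bigl(1+\sum_kb_k\Bigr)h .
\]
Each $b_k$ is smooth and compactly supported in $B(x_k,r_k)$, and the measure $\mu_k=b_k\nu$ has mass $4\pi t_k$. The metric $g_0\ge h$ is smooth and complete, and has infinite area. By Theorem \ref{thm:exist} it evolves into a complete Ricci flow on $[0,\infty)$, with initial measure $\mu=\nu+\sum_k\mu_k$. By Theorem \ref{thm:formula} it is enough to prove that $cf\le\delta_\mu\le4f$.

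\smallskip
\emph{The upper bound.}
Suppose that $\ep_k<\frac14$, and let $R'=R_k\ee^{-1/(2\ep_k)}$. In the universal cover, with $x_k$ lifted to $0$, the balls $B(x_k,r_k)\subset B(x_k,R')$ lift to concentric round discs. The ratio of their Euclidean radii is at least $\frac12\ee^{1/(2\ep_k)}\ge\ee^{1/(4\ep_k)}$. Moreover
\[
4\pi t_k\le\mu\bigl(B(x_k,r_k)\bigr)\le\mu\bigl(B(x_k,R')\bigr)\le4\pi t_k+4t_k\ee^{-1/\ep_k}\le4\pi t_k\ee^{4\ep_k}.
\]
So there is a $4\ep_k$-bubble at level $t_k$, and $\delta_\mu(t_k)\le4\ep_k$. This inequality is trivial if $\ep_k\ge\frac14$. Given $t>0$, pass to a subsequence with $t_k\to t$. Then $\ep_k\to f(t)$, and \eqref{eq:lip} gives $\delta_\mu(t)\le4f(t)$.

\smallskip
\emph{The lower bound.}
Suppose that there is an $\ep$-bubble at level $t$, with $\ep$ less than a small universal constant $\ep_0$. We will show that $f(t)\le4\ep$. Since $f\le1$, this implies $\delta_\mu\ge\min\{\ep_0,f/4\}\ge cf$.

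Lemma \ref{lem:koebe} provides $x\in\Mf$ and radii $s$ and $\bar s=\ee^{1/\ep}s/10\le\iota(x)$ such that
\begin{equation}\label{eq:balls}
4\pi t\,\ee^{-\ep}\le\mu\bigl(B(x,s)\bigr)\le\mu\bigl(B(x,\bar s)\bigr)\le4\pi t\,\ee^\ep .
\end{equation}
As $\pi\bar s^2\le\nu(B(x,\bar s))$, we deduce that
\begin{equation}\label{eq:background}
\bar s^2\le8t\qquad\text{and}\qquad\nu\bigl(B(x,s)\bigr)\le4s^2\le3200\,\ee^{-2/\ep}t\le\ep t .
\end{equation}
Hence $B(x,s)$ meets at least one of the balls $B(x_k,r_k)$. Let $k$ be the largest index for which it does. If it met a second one, then we would have $s\ge4\sqrt{\Sigma_k}$, and so
\[
\mu\bigl(B(x,s)\bigr)\le\nu\bigl(B(x,s)\bigr)+4\pi\Sigma_k\le2\nu\bigl(B(x,s)\bigr)\le2\ep t,
\]
contradicting \eqref{eq:balls}. Thus $\mu=\nu+\mu_k$ on $B(x,s)$.

We claim that $r_k<20s$. Suppose not, and let $r\in(r_k/2,r_k)$ be such that $B(x,s)\cap B(x_k,r)$ contains a point $y$. Moving from $y$ towards $x_k$ by the distance $\min\{2s,\dist_h(y,x_k)\}$, we reach the centre of a ball of radius $2s$ that lies in $B(x,5s)\cap B(x_k,r)$. Therefore
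\[
\nu\bigl(B(x,5s)\cap B(x_k,r)\bigr)\ge V(2s)\ge4\nu\bigl(B(x,s)\cap B(x_k,r)\bigr).
\]
The inequality between the outer terms is trivial if there is no such $y$. Integrating it in $r$ gives $\mu_k(B(x,5s))\ge4\mu_k(B(x,s))$. The same inequality holds for $\nu$, and hence for $\mu$. This contradicts \eqref{eq:balls}, and proves the claim.

It follows that $B(x_k,r_k)\subset B(x,41s)\subset B(x,\bar s/2)$. By \eqref{eq:balls} and \eqref{eq:background},
\[
4\pi t\,\ee^{-\ep}-\ep t\le4\pi t_k\le4\pi t\,\ee^\ep,\qquad\text{and so}\qquad|\log(t/t_k)|\le2\ep .
\]
We also have $\iota(x_k)\ge\bar s/2$ and $\bar s^2\le8t\le16t_k$, so that $\bar s\le4R_k$. Consequently
\[
\ee^{1/\ep}=\frac{10\bar s}s\le\frac{800R_k}{r_k}=800\,\ee^{1/\ep_k},
\]
which for small $\ep$ implies $\ep_k\le2\ep$. We conclude that $f(t)\le f(t_k)+2\ep\le\ep_k+2\ep\le4\ep$.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem \ref{thm:main}}]
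Let $S$ be the set of times at which a complete Ricci flow $(g(t))_{t\in[0,\infty)}$ has unbounded curvature, and let $\mu$ be the area measure of $g(0)$. By Theorem \ref{thm:formula}, $S\cap(0,\infty)$ is the zero set of the continuous function $\delta_\mu$, so it is closed in $(0,\infty)$. If $0\notin S$, then \cite{Shi89} provides a complete flow of bounded curvature that starts at $g(0)$ and exists for a short time. It agrees with $g(t)$ by Theorem \ref{thm:exist}, so $0$ is not a limit point of $S$. Hence $S$ is closed.

Conversely, let $S\subset[0,\infty)$ be closed. Define
\[
f(t)=\min\Bigl\{1,\ \inf_{s\in S}\Bigl|\log\frac t{1+s}\Bigr|\Bigr\},
\]
with $f\equiv1$ if $S$ is empty. This function satisfies the hypothesis of Theorem \ref{thm:profile} and vanishes exactly on $1+S$. If $g(t)$ is the flow given by that theorem, then $t\mapsto g(1+t)$ is a complete Ricci flow on $[0,\infty)$ whose curvature is unbounded exactly for $t\in S$.
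\end{proof}

Our examples have infinite area, as do those of \cite{GT13}. This cannot be avoided, whatever the conformal type of $\Mf$.

\begin{cor}
If the metric $g_0$ in Theorem \ref{thm:exist} has finite area, then $g(t)$ has bounded curvature for every $t\in(0,T)$.
\end{cor}

\begin{proof}
Let $\mu$ be the area measure of $g_0$, and suppose that $\delta_\mu(t)=0$ for some $t>0$. Lemma \ref{lem:koebe} gives balls $B(y_j,s_j)\subset B(y_j,\bar s_j)$ whose $\mu$-measures both tend to $4\pi t$, with $\bar s_j/s_j\to\infty$ and $\bar s_j\le\iota(y_j)$. As $\mu$ is finite and absolutely continuous with respect to $\nu$, the radii $s_j$ are bounded away from zero. Thus $\iota$ is unbounded, and $(\Mf,h)$ is the Euclidean plane. Again because $\mu$ is finite, the balls $B(y_j,s_j)$ eventually all meet one compact set. Every compact set therefore lies in $B(y_j,\bar s_j)$ for large $j$. Hence $4\pi t=\mu(\C)=4\pi T$. So $\delta_\mu>0$ on $(0,T)$, and Theorem \ref{thm:formula} applies.
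\end{proof}

\appendix
\section{Supporting results}

The following theorem on parallel curves is due to Fiala \cite{Fia41} for analytic metrics on the plane, to Hartman \cite{Har64} for smooth metrics on the plane, and to Shiohama and Tanaka for general surfaces. See \cite[Chapter 4]{SST03} and the summary in \cite[\S2.1]{BC14}. By Gauss--Bonnet, the right-hand side of \eqref{eq:fiala} is the total geodesic curvature of the parallel curve, corners included.

\begin{thm}\label{thm:fiala}
Let $(\Mf,g)$ be a complete, noncompact, orientable surface. Let $E$ be either a point, or the closure of one of the two sides of a smooth embedded closed curve $\gamma$ that bounds a disc. Set $d=\dist(E,\cdot)$ and $R=\sup d$, and let $N_r$ be the closure of $\{0<d\le r\}$.

Almost every $r\in(0,R)$ is \emph{regular}, in the sense that $\{d=r\}$ is a finite disjoint union of piecewise smooth simple closed curves which, together with $\gamma$ in the second case, bound the compact connected surface $N_r$. Their total length $\ell(r)$ equals $\frac{\dd}{\dd r}\Vol N_r$ almost everywhere, and
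\begin{equation}\label{eq:fiala}
\ell'(r)\le2\pi\chi(N_r)-\int_{N_r}K-\Theta_0
\end{equation}
in the sense of distributions on $(0,R)$. Here $\Theta_0=0$ if $E$ is a point. Otherwise $\Theta_0$ is the total geodesic curvature of $\gamma$, viewed as part of $\partial N_r$.
\end{thm}

We also use Gr\"otzsch's extremal ring theorem, combined with the standard bound for the modulus of the extremal ring. See \cite[Chapter 4]{Ahl73}.

\begin{thm}\label{thm:groetzsch}
Let $E\subset\Disc_1$ be a compact connected set that contains $0$ and a point of modulus $\alpha\in(0,1)$. Then every Lipschitz function with compact support in $\Disc_1$ that equals $1$ on $E$ has Dirichlet energy at least $2\pi/\log(4/\alpha)$.
\end{thm}

\begin{thebibliography}{Ham88}

\bibitem[Ahl73]{Ahl73} L.~V. Ahlfors, \emph{Conformal invariants: topics in geometric function theory}. McGraw-Hill, 1973.

\bibitem[BC14]{BC14} P.~B\'erard and P.~Castillon, \emph{Inverse spectral positivity for surfaces}. Rev. Mat. Iberoam. \textbf{30} (2014), 1237--1264.

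\bibitem[Bol41]{Bol41} G.~Bol, \emph{Isoperimetrische Ungleichungen f\"ur Bereiche auf Fl\"achen}. Jber. Deutsch. Math.-Verein. \textbf{51} (1941), 219--257.

\bibitem[CW15]{CW15} E.~Cabezas-Rivas and B.~Wilking, \emph{How to produce a Ricci flow via Cheeger--Gromoll exhaustion}. J. Eur. Math. Soc. \textbf{17} (2015), 3153--3194.

\bibitem[Che09]{Che09} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}. J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem[DH04]{DH04} P.~Daskalopoulos and R.~S. Hamilton, \emph{Geometric estimates for the logarithmic fast diffusion equation}. Comm. Anal. Geom. \textbf{12} (2004), 143--164.

\bibitem[Fia41]{Fia41} F.~Fiala, \emph{Le probl\`eme des isop\'erim\`etres sur les surfaces ouvertes \`a courbure positive}. Comment. Math. Helv. \textbf{13} (1940/41), 293--346.

\bibitem[GT11]{GT11} G.~Giesen and P.~M. Topping, \emph{Existence of Ricci flows of incomplete surfaces}. Comm. Partial Differential Equations \textbf{36} (2011), 1860--1880.

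\bibitem[GT13]{GT13} G.~Giesen and P.~M. Topping, \emph{Ricci flows with unbounded curvature}. Math. Z. \textbf{273} (2013), 449--460. arXiv:1106.2493.

\bibitem[GT16]{GT16} G.~Giesen and P.~M. Topping, \emph{Ricci flows with bursts of unbounded curvature}. Comm. Partial Differential Equations \textbf{41} (2016). arXiv:1302.5686.

\bibitem[Ham82]{Ham82} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}. J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[Ham88]{Ham88} R.~S. Hamilton, \emph{The Ricci flow on surfaces}. Contemp. Math. \textbf{71} (1988), 237--262.

\bibitem[Har64]{Har64} P.~Hartman, \emph{Geodesic parallel coordinates in the large}. Amer. J. Math. \textbf{86} (1964), 705--727.

\bibitem[Shi89]{Shi89} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}. J. Differential Geom. \textbf{30} (1989), 223--301.

\bibitem[SST03]{SST03} K.~Shiohama, T.~Shioya and M.~Tanaka, \emph{The geometry of total curvature on complete open surfaces}. Cambridge Tracts in Mathematics 159, Cambridge University Press, 2003.

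\bibitem[Top15]{Top15} P.~M. Topping, \emph{Uniqueness of instantaneously complete Ricci flows}. Geom. Topol. \textbf{19} (2015), 1477--1492.

\bibitem[TY17]{TY17} P.~M. Topping and H.~Yin, \emph{Sharp decay estimates for the logarithmic fast diffusion equation and the Ricci flow on surfaces}. Ann. PDE \textbf{3} (2017). arXiv:1512.04980.

\bibitem[TY20]{TY20} P.~M. Topping and H.~Yin, \emph{Rate of curvature decay for the contracting cusp Ricci flow}. Comm. Anal. Geom. \textbf{28} (2020). arXiv:1606.07877.

\bibitem[TY24]{TY24} P.~M. Topping and H.~Yin, \emph{Uniqueness of Ricci flows from nonatomic Radon measures on Riemann surfaces}. Proc. Lond. Math. Soc. \textbf{128} (2024). arXiv:2306.08398.

\bibitem[V\'az06]{Vaz06} J.~L. V\'azquez, \emph{Smoothing and decay estimates for nonlinear diffusion equations}. Oxford University Press, 2006.

\end{thebibliography}

\end{document}
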